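\documentclass{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nxt}{\mathord{\bigcirc}}
\newcommand{\sometime}{\mathord{\lozenge}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\lstart}{\mathbf{start}}
\newcommand{\ltrue}{\mathbf{true}}
\newcommand{\lfalse}{\mathbf{false}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{Completeness of Clausal Temporal Resolution via Fair Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof that the clausal resolution method of
Fisher, Dixon and Peim for propositional linear temporal logic is complete. We
show that, if the method stops without a contradiction, a model can be obtained
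by walking from valuation to valuation and taking the available successors in
rotation. The walk keeps no record of eventualities, and the proof needs neither
a reduction of behaviour graphs nor an induction on their size. It applies to the
original rules, with simplification and subsumption, and also shows that two of
the three kinds of loop resolvent can be omitted.
\end{abstract}

\section{Introduction}
\label{intro}

Propositional Linear Temporal Logic (PLTL) is a standard language for describing
how a system behaves over time~\cite{Pnu77}. Its decision procedures, whether they
use tableaux, automata or resolution, must all deal with \emph{eventualities}.
These are demands that something happen sooner or later, and they can be postponed
for ever without a contradiction appearing at any single moment.

Clausal temporal resolution~\cite{Fis91,FDP01} deals with them by adding one rule
to classical resolution~\cite{Rob65}. The rule detects a \emph{loop}, a group of
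clauses that would keep a required literal false indefinitely, and forbids entering
the loop while that literal is awaited. The main theorem of Fisher, Dixon and
Peim~\cite[Theorem~4]{FDP01} is that the resulting procedure refutes every
unsatisfiable, well-behaved, augmented set of clauses.\footnote{Section and theorem
numbers refer to the arXiv version of~\cite{FDP01}.} Their proof builds a
\emph{behaviour graph}, whose nodes pair a valuation with a set of outstanding
eventualities. It characterises unsatisfiability by a process of deleting nodes,
and then simulates the deletions by inferences, using induction on the size of the
graph. Degtyarev, Fisher and Konev~\cite{DFK02,DFK06} obtained a lighter
propositional argument by simplifying the calculus, but the induction remains.

Here we keep the original calculus and examine only the set of clauses with which
the procedure stops. If it contains no contradiction, step resolution ensures that
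a walk through the valuations allowed by the clauses never gets stuck. Let the walk
leave each valuation by its successors in rotation. The valuations visited
infinitely often are then closed under taking successors. If an eventuality were
left unfulfilled, these valuations would define a loop, and the walk would violate
one of the resolvents of that loop. So the walk is a model.

The proof occupies \S\ref{sec.sat}--\S\ref{sec.complete}. It uses no result
of~\cite{FDP01}, and it includes the classical resolution argument that it needs.

The paper is organised as follows. We fix the clause language in \S\ref{snf} and
recall the rules and the procedure in \S\ref{rules}. An example is given in
\S\ref{example}. Completeness and termination are proved in \S\ref{correct}.
Earlier work, including the ideas we borrow, is discussed in \S\ref{related}, and
\S\ref{summary} concludes.

\section{Temporal Formulae in Normal Form}
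\label{snf}

Fix a finite set $\mathcal P$ of proposition symbols. A \emph{literal} is a symbol
or its negation, and a \emph{valuation} assigns a truth value to each symbol in
$\mathcal P$. Throughout, $l$ is a literal, $A$ and $C$ are conjunctions of
literals, and $D$ is a disjunction of literals. We regard such conjunctions and
disjunctions as sets of literals. The empty conjunction is $\ltrue$, the empty
disjunction is $\lfalse$, and $\neg A$ is the disjunction of the complements of the
literals in $A$.

The method works on finite sets of clauses in Separated Normal Form (SNF). There
are three kinds of clause, and an infinite sequence $V_0,V_1,\ldots$ of valuations
satisfies them under the following conditions.
\begin{center}
\begin{tabular}{lll}
\emph{initial} & $\lstart\imp D$ & $V_0\models D$;\\[.5ex]
\emph{step} & $A\imp\nxt D$ & whenever $V_i\models A$, also $V_{i+1}\models D$;\\[.5ex]
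\emph{sometime} & $C\imp\sometime l$ & whenever $V_i\models C$, there is $j\geqslant i$ with $V_j\models l$.
\end{tabular}
\end{center}
A \emph{model} of a set of clauses is a sequence satisfying all of them, and the set
is \emph{unsatisfiable} if it has no model. The translation of arbitrary PLTL
formulae into SNF is described in~\cite[\S3]{FDP01}. The completeness theorem
concerns sets of clauses, so we shall not need it.

\section{Resolution Rules}
\label{rules}

This section restates the method of~\cite[\S4]{FDP01}.

\subsection{Step Resolution}

Two initial clauses, or two step clauses, may be resolved on a symbol $p$.
\[
\text{(R1)}\quad
\frac{\lstart\imp D\lor p\qquad \lstart\imp D'\lor\neg p}{\lstart\imp D\lor D'}
\]
\[
\text{(R2)}\quad
\frac{A\imp\nxt(D\lor p)\qquad A'\imp\nxt(D'\lor\neg p)}{A\land A'\imp\nxt(D\lor D')}
\]
A step clause with an empty right-hand side gives two conclusions.
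\[
\text{(R3)}\quad
\frac{A\imp\nxt\lfalse}{\lstart\imp\neg A\qquad\quad \ltrue\imp\nxt\neg A}
\]

An initial or step clause is \emph{trivial} if one of its sides contains a
complementary pair of literals. Since the sides are sets, simplification amounts to
deleting trivial clauses. The clause $\lstart\imp D'$ \emph{subsumes}
$\lstart\imp D$ if $D'\subseteq D$, and $A'\imp\nxt D'$ subsumes $A\imp\nxt D$ if
$A'\subseteq A$ and $D'\subseteq D$. (When the subsumed clause is not trivial, these
inclusions are equivalent to the implications used in~\cite{FDP01}.)

\begin{defn}[Covering]
A set $T$ of clauses \emph{covers} an initial or step clause if that clause is
trivial or is subsumed by a member of $T$. A clause that is not covered is
\emph{new}.
\end{defn}

In particular, $T$ covers its own initial and step clauses, and a model of $T$
satisfies every clause that $T$ covers.

\subsection{Temporal Resolution}

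Step clauses $A_1\imp\nxt D_1,\ \ldots,\ A_k\imp\nxt D_k$, with $k\geqslant1$, may
be combined into the \emph{merged clause}
\[
A_1\land\dots\land A_k\imp\nxt(D_1\land\dots\land D_k).
\]

\begin{defn}[Loop]
A \emph{loop in $\neg l$} is a non-empty finite family of merged clauses
$A_i\imp\nxt B_i$ such that, for every $i$, both
\[
B_i\imp\neg l\qquad\text{and}\qquad B_i\imp\bigvee_j A_j
\]
are classical tautologies. Its \emph{loop formula} is $\bigvee_j A_j$.
\end{defn}

Temporal resolution, (R4), applies to a sometime clause $C\imp\sometime l$ and a loop
in $\neg l$ merged from the current step clauses. Its conclusions use an auxiliary
symbol, which we introduce next.

\subsection{Augmentation}

For each literal $l$ that occurs under $\sometime$, the set $\mathcal P$ includes a
symbol $w_l$, read as `waiting for $l$'. Before resolution begins, the following
clauses are added for each sometime clause $C\imp\sometime l$.
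\begin{align}
\lstart &\imp \neg C\lor l\lor w_l \tag{A1}\\
\ltrue &\imp \nxt(\neg C\lor l\lor w_l) \tag{A2}\\
w_l &\imp \nxt(l\lor w_l) \tag{A3}
\end{align}
We call a set \emph{augmented} if it covers (A1)--(A3) for each of its sometime
clauses. This includes the augmented sets of~\cite{FDP01}.

The conclusions of (R4), called \emph{loop resolvents}, are the following, for each
clause $A_i\imp\nxt B_i$ of the loop.
\begin{align}
\lstart &\imp \neg C\lor l\lor\neg A_i \tag{L1}\\
\ltrue &\imp \nxt(\neg C\lor l\lor\neg A_i) \tag{L2}\\
w_l &\imp \nxt(l\lor\neg A_i) \tag{L3}
\end{align}

\subsection{The Resolution Procedure}
\label{procedure}

Given an augmented set of clauses, the procedure is as follows.
\begin{enumerate}
\item Add new conclusions of (R1)--(R3), deleting trivial clauses and clauses
subsumed by other clauses along the way. If $\lstart\imp\lfalse$ is present, stop
with a \emph{refutation}. When there are no new conclusions, go to~(2).
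\item Take the eventualities $\sometime l$ in turn. Search for loops in $\neg l$ and
form their resolvents with each sometime clause $C\imp\sometime l$. If any of these
resolvents are new, add them and return to~(1).
\item If no eventuality gives a new resolvent, stop and report `satisfiable'.
\end{enumerate}
Sometime clauses are never added or deleted, and $\mathcal P$ never changes. The
loop search may return fewer than all the loops, and (R3) may discard its premise;
both variants are treated in \S\ref{variants}.

\section{Example}
\label{example}

Consider clauses 1--5 below, augmented with 6--8, where $w$ abbreviates $w_p$.
\[
\begin{array}{rl@{\qquad\qquad}rl}
1.&\lstart\imp a & 5.& a\imp\sometime p\\
2.&\lstart\imp\neg p & 6.& \lstart\imp\neg a\lor p\lor w\\
3.& a\imp\nxt a & 7.& \ltrue\imp\nxt(\neg a\lor p\lor w)\\
4.& a\imp\nxt\neg p & 8.& w\imp\nxt(p\lor w)
\end{array}
\]
The initial clauses force $a$, $\neg p$ and $w$. The step clauses then reproduce this
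valuation for ever, so that clause~5 fails. Merging all the step clauses that apply
to this valuation gives
\[
a\land w\imp\nxt\bigl(a\land\neg p\land(\neg a\lor p\lor w)\land(p\lor w)\bigr),
\]
which is a loop in $\neg p$. Its resolvent (L3) leads to a refutation.
\[
\begin{array}{rl@{\qquad}l}
9.& w\imp\nxt(p\lor\neg a\lor\neg w) & [3,4,5,7,8\ \text{R4}]\\
10.& w\imp\nxt(p\lor\neg a) & [8,9\ \text{R2}]\\
11.& a\land w\imp\nxt p & [3,10\ \text{R2}]\\
12.& a\land w\imp\nxt\lfalse & [4,11\ \text{R2}]\\
13.& \lstart\imp\neg a\lor\neg w & [12\ \text{R3}]\\
14.& \lstart\imp\neg a\lor p & [6,13\ \text{R1}]\\
15.& \lstart\imp p & [1,14\ \text{R1}]\\
16.& \lstart\imp\lfalse & [2,15\ \text{R1}]
\end{array}
\]
The proof below finds its loop in the same way, from the valuations that recur for
ever.

\section{Correctness}
\label{correct}

We first show that a set of clauses from which nothing new can be derived has no
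reachable dead ends. We then obtain a model of such a set, and finally apply this
to the procedure.

\subsection{Saturated Sets}
\label{sec.sat}

\begin{defn}[Saturation]
A set $T$ of clauses is \emph{saturated} if it covers every conclusion of
(R1)--(R4) whose premises are formed from clauses of $T$.
\end{defn}

\begin{defn}[Successors]
Let $T$ be a set of clauses. A valuation $V$ \emph{fires} a step clause
$A\imp\nxt D$ if $V\models A$. Let $A_V$ be the conjunction of the $A$'s, and $B_V$
the conjunction of the $D$'s, over all step clauses of $T$ fired by $V$. The
\emph{successors} of $V$ are the valuations satisfying $B_V$. A valuation is
\emph{initial} if it satisfies $D$ for every clause $\lstart\imp D$ in $T$.
\end{defn}

Note that $V\models A_V$. The following is also immediate from the definitions.
\begin{itemize}
\item[$(*)$] If $T$ covers $\lstart\imp D$, then every initial valuation satisfies
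$D$. If $T$ covers $A\imp\nxt D$ and $V\models A$, then every successor of $V$
satisfies $D$.
\end{itemize}

The first lemma is the completeness of classical resolution, with its usual
proof~\cite{KH69}.

\begin{lemma}
\label{classical}
Let $L$ be a set of disjunctions of literals with $\lfalse\notin L$. Suppose that
every resolvent of two members of $L$ is a tautology or includes a member of $L$.
Then some valuation satisfies $L$.
\end{lemma}

\begin{proof}
Give values to the symbols one at a time, in such a way that no member of $L$ has
all its literals false. This condition holds at the outset, as $\lfalse\notin L$. If
neither value for the next symbol $p$ preserves it, then $L$ contains $D\lor p$ and
$D'\lor\neg p$, where all literals of $D$ and $D'$ are already false. The resolvent
$D\lor D'$ is then not a tautology, so it includes a member of $L$. All literals of
that member are already false, which is a contradiction. Hence every symbol receives
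a value, and the resulting valuation satisfies $L$.
\end{proof}

\begin{lemma}
\label{nodeadend}
Let $T$ be saturated and not contain $\lstart\imp\lfalse$. Then there is an initial
valuation, and every valuation that is initial or is a successor has a successor.
\end{lemma}

\begin{proof}
By saturation under (R1), Lemma~\ref{classical} applies to the right-hand sides of
the initial clauses. This gives an initial valuation.

Now let $V$ be initial or a successor, and let $L$ consist of those $D$ for which $V$
fires a clause $A\imp\nxt D$ of $T$. We must show that $L$ is satisfiable, and again
we use Lemma~\ref{classical}. If $V$ fires both premises of (R2), it fires the
conclusion. Since $T$ covers this conclusion, either its right-hand side is a
tautology or it is subsumed by a clause of $T$, which $V$ must also fire. So $L$ has
the required closure property.

If $\lfalse\in L$, then $V$ fires some clause $A\imp\nxt\lfalse$ of $T$. By saturation
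under (R3), $T$ covers $\lstart\imp\neg A$ and $\ltrue\imp\nxt\neg A$. As $V$ is
initial or a successor, $(*)$ gives $V\models\neg A$, a contradiction. So
$\lfalse\notin L$.
\end{proof}

\subsection{Fair Paths}

\begin{defn}[Fair Path]
A \emph{path} is an infinite sequence $V_0,V_1,\ldots$ in which $V_0$ is initial and
each $V_{i+1}$ is a successor of $V_i$. It is \emph{fair} if, whenever a valuation
occurs in it infinitely often, so does every successor of that valuation.
\end{defn}

\begin{theorem}[Model Existence]
\label{model}
Let $T$ be augmented and saturated, and not contain $\lstart\imp\lfalse$. Then $T$ has
a fair path, and every fair path is a model of $T$.
\end{theorem}

\begin{proof}
Begin at an initial valuation and, on successive visits to any valuation, leave it
by its successors in a fixed cyclic order. By Lemma~\ref{nodeadend} this can be begun
and continued for ever. The resulting path is fair, since each valuation has finitely
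many successors.

Now let $V_0,V_1,\ldots$ be any fair path. Being a path, it satisfies every initial
and step clause covered by $T$. Suppose that it violates a sometime clause
$C\imp\sometime l$ of $T$. Then, for some $m$, we have $V_m\models C$ and
$V_i\models\neg l$ for all $i\geqslant m$. By (A1) if $m=0$, and by (A2) otherwise,
$V_m\models w_l$. By (A3), $V_i\models w_l$ for all $i\geqslant m$.

Let $K$ be the set of valuations that occur infinitely often in the path. It is
non-empty, because there are finitely many valuations, and each of its members
satisfies $\neg l\land w_l$. If $V\in K$ then, by fairness, any valuation $U$
satisfying $B_V$ belongs to $K$, and so satisfies both $\neg l$ and $A_U$. Thus
\[
B_V\imp\neg l\qquad\text{and}\qquad B_V\imp\bigvee_{U\in K}A_U
\]
are tautologies for every $V\in K$. The first of them shows that $B_V$ is not the
empty conjunction, so $A_V\imp\nxt B_V$ is a merged clause. Hence these merged
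clauses, for $V\in K$, form a loop in $\neg l$.

Choose $V\in K$ and a successor $U$ of $V$, so that $U\in K$. By saturation under (R4),
$T$ covers the loop resolvent
\[
w_l\imp\nxt(l\lor\neg A_U).
\]
As $V\models w_l$, $(*)$ gives $U\models l\lor\neg A_U$. But $U$ satisfies both
$\neg l$ and $A_U$. This contradiction shows that the path is a model of $T$.
\end{proof}

\subsection{Completeness and Termination}
\label{sec.complete}

\begin{theorem}[Completeness]
\label{complete}
The resolution procedure terminates on every augmented set $S$ of clauses. If $S$ is
unsatisfiable, it terminates with a refutation.
\end{theorem}

\begin{proof}
A clause that is covered at some stage stays covered. Indeed, if a deleted clause is
trivial then so is everything it subsumes, and if it is subsumed by another clause
then so is everything it subsumes. Each addition of a new clause therefore strictly
enlarges the set of covered clauses, and no deletion reduces it. There are finitely
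many clauses over $\mathcal P$, so the procedure terminates.

Suppose that it stops without a refutation, and let $T$ be the final set. By the
stopping conditions, $T$ is saturated and does not contain $\lstart\imp\lfalse$. It has
the same sometime clauses as $S$ and covers everything that $S$ covers. So $T$ is
augmented, and every model of $T$ is a model of $S$. By Theorem~\ref{model}, $S$ has a
model.
\end{proof}

This contains Theorems~4 and~5 of~\cite{FDP01}. The former also asks that $S$ be
\emph{well-behaved}, a condition that every unsatisfiable set meets by definition and
that our proof has no need to maintain.

\subsection{Variants of the Procedure}
\label{variants}

\begin{corollary}
\label{onlyL3}
Theorem~\ref{complete} remains true if temporal resolution produces only the
resolvents {\rm(L3)}.
\end{corollary}

\begin{proof}
Neither (L1) nor (L2) was used above.
\end{proof}

\begin{remark}[Loop Search]
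The search need not return every loop. It is enough that each loop formula for
$\neg l$ implies the disjunction of the loop formulae returned. In the last paragraph
of the proof of Theorem~\ref{model}, $U$ then satisfies the left-hand side $A$ of a
clause in a returned loop, and $A$ can replace $A_U$. In particular, since a union of
loops in $\neg l$ is again such a loop, it suffices to return the largest one, as the
algorithm of~\cite[\S7.3]{FDP01} does.
\end{remark}

\begin{remark}[Rewriting]
In~\cite{FDP01}, (R3) is displayed as a rewrite, although the completeness proof there
adds its conclusions, as we have done. Suppose instead that the premise
$A\imp\nxt\lfalse$ is withdrawn once it has been rewritten. It must still be remembered
when deciding which clauses are new, since otherwise it could be derived and rewritten
for ever. Count such remembered clauses as members of $T$. They cannot be premises of
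(R2), and (R3) has already been applied to them. They also take no part in the loop
used in Theorem~\ref{model}, because every valuation in $K$ has a successor. So the
proofs apply unchanged.
\end{remark}

\section{Related Work}
\label{related}

We compare the argument with earlier completeness proofs, and then give the origins of
its other ingredients.

\subsection{Fisher, Dixon and Peim}

The calculus and the theorem are those of~\cite{FDP01}. So is the observation that
merging the clauses fired by a successor-closed set of valuations, all falsifying $l$,
gives a loop in $\neg l$. The difference lies in how such a set is obtained and used.

In~\cite{FDP01} it arises from a node that is about to be deleted from the behaviour
graph. That proof must show that inferences shrink the graph, that simplification
preserves it, that deletions lose no models, and that well-behavedness is maintained.
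It must also build a model from a non-empty reduced graph, by joining paths that
discharge the outstanding eventualities one after another. These tasks take up
Lemmas~5--11 there, in addition to the main induction. In our proof the
successor-closed set is the set of recurring valuations of one path, which is chosen
without reference to the eventualities, and none of these tasks arises.

\subsection{Degtyarev, Fisher and Konev}

The simplest earlier completeness argument for clausal temporal resolution of which we
are aware is that of~\cite{DFK02}, extended to monodic first-order logic
in~\cite{DFK06}. There, conditional eventualities are first translated into
unconditional ones, and classical reasoning is moved into the side conditions of the
rules. As a result, the vertices of the graph need not carry sets of eventualities, a
feature that our proof shares. Completeness is still proved by induction on the number
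of vertices, with one argument that an inference removes a vertex and another that a
graph with no removable vertex yields a model. The same scheme is used for modal
resolution, for example in~\cite{NMD14}.

Theorem~\ref{model} replaces the induction and both of these arguments. It also
applies directly to conditional eventualities and binary resolution, so nothing has to
be transferred back from a different calculus.

\subsection{Saturation and Fairness}

Proving completeness by building a model of a saturated set is standard in classical
resolution~\cite{BG01}, and has been used in temporal logic too. Ludwig and
Hustadt~\cite{LH09} extract PLTL models from saturated sets by applying the model
construction for ordered resolution at successive moments. Suda and
Weidenbach~\cite{SW12} prove completeness by model building for a labelled
superposition calculus, in which a repetition check on saturated sets replaces the
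temporal resolution rule. These constructions accommodate ordering restrictions, which
we do not consider.

Our notion of fair path is a familiar one for transition systems~\cite{QS83}, and the
use of strongly connected sets of states to settle eventualities is also
standard~\cite{LP85}. Taking successors in rotation is the Eulerian, or rotor, walk
of~\cite{PDDK96}. What we contribute is the observation that saturation makes
\emph{every} fair path a model, and the proof of completeness that follows from it.

\section{Summary}
\label{summary}

We have proved completeness and termination for the original clausal temporal
resolution procedure by showing that a saturated set without a contradiction is
satisfied by any fair path. Each part of the method has one role in the proof. Step
resolution keeps the path from getting stuck, augmentation makes an unfulfilled
eventuality visible in the valuations that recur, and the single resolvent (L3) rules
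those valuations out.

\end{document}
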